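\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DISJ}{\mathit{DISJ}}
\newcommand{\QCC}{\mathit{QCC}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{Tight tradeoffs between rounds, communication and error\\ for quantum disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
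\maketitle

\begin{abstract}
We determine, up to constant factors, the entanglement-assisted quantum communication complexity of disjointness for every number of rounds and every error probability. We also prove an optimal strong direct product theorem and an optimal XOR lemma for bounded-round protocols. Solving $k$ instances of size $n$ with $r$ messages and error $\eps$ takes
\[
\Theta\Big(\min\Big\{kn,\ \frac{kn}{r}+k\sqrt n+\sqrt{kn\log(1/\eps)}\Big\}\Big)
\]
qubits, for all $0\le\eps\le 1-0.51^k$. On one instance, advantage $\gamma\le 1/6$ over a random guess takes $\Theta(1+\gamma n/r+\sqrt{\gamma n})$ qubits. The dependence on $r$ was previously known for constant error, where Braverman, Garg, Ko, Mao and Touchette proved $\Omega(n/(r\log^8 r))$ and Yao and Zhou recently removed the logarithms. Our lower bounds do not use information complexity. They follow from one inequality, which bounds the acceptance probability of a protocol under an input distribution with a complex parameter.
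\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

We give the full tradeoff between interaction, communication and error for quantum protocols computing disjointness. In the problem $\DISJ_n$, Alice holds $x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and the answer is $1$ if there is no \emph{intersection}, that is, no $i$ with $x_i=y_i=1$. We write $\QCC^r(f,\eps)$ for the number of qubits needed to compute $f$ with $r$ messages, prior entanglement and worst-case error $\eps$.

With unlimited interaction and constant error, disjointness takes $\Theta(\sqrt n)$ qubits \cite{Raz03,AA05}. For $r\le\sqrt n$, running the protocol of \cite{AA05} on blocks of size $\Theta(r^2)$ takes $r$ messages and $O(n/r)$ qubits. Jain, Radhakrishnan and Sen \cite{JRS03} proved a lower bound of $\Omega(n/r^2)$. Braverman, Garg, Ko, Mao and Touchette \cite{BGKMT15} raised it to $\Omega(n/(r\log^8r))$. The work closest to ours is that of Yao and Zhou \cite{YZ26}, who obtained the tight bound $\Omega(n/r)$. All three results concern constant error, and all three are proved by information complexity. Our first theorem covers every error probability.

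\smallskip\noindent
{\bf Theorem A.} (Theorem~\ref{thm:main} and Corollary~\ref{cor:adv}, rephrased) {\em For all $n,r\ge1$,
\begin{align*}
\QCC^r(\DISJ_n,\eps)&=\Theta\Big(\min\Big\{n,\ \frac nr+\sqrt{n\log(1/\eps)}\Big\}\Big)&&\text{for }0\le\eps\le\tfrac13,\\
\QCC^r(\DISJ_n,\tfrac12-\gamma)&=\Theta\Big(1+\frac{\gamma n}r+\sqrt{\gamma n}\Big)&&\text{for }0<\gamma\le\tfrac16.
\end{align*}}

In the first line, the new part is the upper bound. The lower bound $\Omega(\sqrt{n\log(1/\eps)})$ already follows from \cite{BCWZ99,She11}. Repetition would multiply $n/r$ by $\log(1/\eps)$, and the theorem shows that this factor is unnecessary: for $r\le\sqrt n$, the $O(n/r)$ qubits needed for constant error suffice for error $2^{-n/r^2}$. In the second line, the new part is the lower bound $\Omega(\gamma n/r)$. Combining \cite{YZ26} with a majority vote gives only $\Omega(\gamma^2n/r)$. For classical protocols, the linear dependence on $\gamma$ is due to Braverman and Moitra \cite{BM13}.

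Our main theorem concerns the problem $\DISJ_n^k$ of answering $k$ instances, all of them correctly.

\smallskip\noindent
{\bf Theorem B.} (Theorem~\ref{thm:main}, rephrased) {\em Fix $\beta\in(1/2,1)$. For all $n,k,r\ge1$ and $0\le\eps\le1-\beta^k$,
\[
\QCC^r(\DISJ^k_n,\eps)=\Theta\Big(\min\Big\{kn,\ \frac{kn}r+k\sqrt n+\sqrt{kn\log(1/\eps)}\Big\}\Big).
\]}

In particular, $\Omega(kn/r)$ qubits are needed even for success probability $0.51^k$, while guessing succeeds with probability $0.5^k$. Yao and Zhou proved the direct sum bound $\Omega(kn/r)$ under the assumption that each answer is correct with probability $2/3$. For exponentially small success probability, Klauck, \v{S}palek and de Wolf \cite{KSW07} proved $\Omega(k\sqrt n)$, and Sherstov \cite{She12} proved direct product theorems and XOR lemmas for generalized discrepancy. These two results do not improve when the number of rounds is limited.

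For the parity of the $k$ answers, we find the best bias at every communication budget, up to a constant in the base of the exponential. The \emph{bias} of a protocol with error $\eps$ is $1-2\eps$.

\smallskip\noindent
{\bf Theorem C.} (Theorem~\ref{thm:xor}, rephrased) {\em With $r$ messages and $C\ge1$ qubits, the best bias for the XOR of $k$ instances of $\DISJ_n$ is
\[
\Big(\Theta\big(\min\{1,\ rc/n,\ c^2/n\}\big)\Big)^k,\qquad\text{where }c=\max\{1,C/k\}.
\]}

Our protocol also gives tight bounds for threshold functions of the intersection size, with threshold at most $n/2$ (Corollary~\ref{cor:sym}).

The lower bounds rest on the following inequality. For $z\in\C$, define weights on $\{0,1\}^2$ by
\begin{equation}\label{eq:mu}
\mu_z(0,0)=\tfrac13+z,\qquad \mu_z(0,1)=\mu_z(1,0)=\tfrac13-z,\qquad \mu_z(1,1)=z.
\end{equation}
For $z\in[0,1/3]$ this is a probability distribution, and $\mu_0$ is the prior for AND used in \cite{BGKMT15,YZ26}.

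\smallskip\noindent
{\bf Theorem D.} (Theorem~\ref{thm:analytic}, rephrased) {\em Consider a protocol on $N$-bit inputs with $r$ messages and $C$ qubits. Its acceptance probability under $\mu_z^{\otimes N}$ is a polynomial $Q(z)$. For all complex $z$ with $|z|$ below an absolute constant,
\[
|Q(z)|\le\exp\Big(O\big(C\cdot\min\{r|z|,\sqrt{|z|}\}\big)\Big).
\]}

\section{Proof overview and discussion}

\paragraph{High-level strategy.} Information cost is an average, so it says little about events of exponentially small probability. We replace it with a norm on Alice's strategies, which depends on a small parameter $\theta$. The lower bound has three steps.
\begin{enumerate}
\item The acceptance probability of a protocol equals $4^{\theta C}(a_x,b_y)$. Here $a_x$ lies in the unit ball of the norm and $b_y$ lies in the dual ball.
\item On a single coordinate, averaging against $\mu_z$ is a contraction for this norm whenever $|z|$ is at most a small multiple of $\max\{\theta/r,\theta^2\}$.
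\item Contractions can be applied to one coordinate after another with no loss. This gives Theorem~D, and Cauchy's estimate then gives the direct product theorem and the XOR lemma.
\end{enumerate}

Most of the work goes into the second step. We write each unit vector of the norm as the image $\varphi^w$ of a Euclidean unit vector $\varphi$ under an explicit nonlinear map. Then we compare the pairing of two images with the Euclidean inner product. Passing to the Euclidean side loses a factor $1/\theta$, by Harnack's inequality. On that side, the triangle inequality relates the input $(1,1)$ to the other three inputs, as Hellinger distance does in \cite{BJKS04}. Returning by Harnack's inequality loses another $1/\theta$, and this reproves Razborov's bound. We show that one can instead return with a loss of $O(r)$.

The norm is modeled on interpolated Haagerup tensor products of row and column spaces \cite{Kou91,Pis98}. The map is a Mazur-type map between spheres of interpolation spaces (see \cite{Dah95}), written using the canonical form of a matrix product state \cite{Vid03}. Continuing a vector-valued noise operator to complex parameters is an idea from Pisier's work on $K$-convexity \cite{Pis82}. A matrix-valued two-point inequality was tensorized in \cite{BRW08} to prove a direct product theorem for one-way protocols. We use these works as motivation, and prove what we need directly.

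For the upper bound, we search many blocks at once, with each block active only with small amplitude. Few blocks are active at any time, so they can share a narrow channel. The search is exact on blocks with one intersection, and it errs only when the channel overflows, which is exponentially unlikely.

\subsection*{Discussion and open problems}

The constants in Theorems A and C are absolute. The lower bound constant in Theorem~B depends on $\beta$, as it must, since $\beta=1/2$ needs no communication.

\begin{openproblem}
Determine the dependence on $\beta$ in Theorem~B as $\beta\to1/2$, uniformly in $k$.
\end{openproblem}

Our protocol uses more shared entangled qubits than it communicates.

\begin{openproblem}
Does the upper bound of Theorem~B hold without prior entanglement?
\end{openproblem}

\section{Preliminaries}

Hilbert spaces are finite-dimensional, and $\log$ is in base $2$. An unmarked norm is the Euclidean norm of a vector or the operator norm of an operator. The letter $K$ denotes a sufficiently large absolute constant, which may differ between statements.

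\subsection{Quantum Communication Model}

The players start with an arbitrary shared pure state that does not depend on their inputs. This also provides shared randomness. They exchange at most $r$ messages in a fixed order, and message $t$ has a fixed dimension $d_t$. Either player may begin. The \emph{cost} is $C=\sum_t\log d_t$. Bob produces the output by a final measurement; sending it to Alice would take one more message. Errors are worst-case unless a distribution is specified. We use two known results.

\begin{fact}[\cite{NS06}]\label{fact:ns}
If Alice holds a uniform $k$-bit string and Bob outputs it with probability $p$, then she sends at least $\frac12(k-\log(1/p))$ qubits. This holds with interaction and prior entanglement.
\end{fact}

\begin{fact}[Exact amplitude amplification, {\cite[Section 2.1]{BHMT02}}]\label{fact:aa}
For each $\alpha\in(0,1]$ there is a sequence of $O(1/\alpha)$ phases with the following property. Let $\psi$ be a unit vector and $\Pi$ a projector with $\|\Pi\psi\|=\alpha$. Alternately multiplying the range of $\Pi$ and the span of $\psi$ by these phases maps $\psi$ to $\Pi\psi/\alpha$, up to a global phase.
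\end{fact}

If instead $\Pi\psi=0$, the same operations change $\psi$ only by a global phase.

\subsection{Complex Analysis}

The next two facts are standard. The first follows from the Herglotz representation. The second is the two-constants theorem for a slit disk.

\begin{fact}\label{fact:harnack}
If $g$ is holomorphic on the unit disk and $\Re g\ge0$, then for $0\le s<1$,
\[
\Re g(s)\ge\frac{1-s}{1+s}\Re g(0),\qquad |g(s)-g(0)|\le\frac{2s}{1-s}\Re g(0).
\]
\end{fact}

\begin{fact}\label{fact:two}
There is an absolute constant $\omega\in(0,1)$ such that the following holds. If a polynomial $G$ satisfies $|G|\le\eps$ on $[0,R]$ and $|G|\le B$ on the disk $|z|\le R$, then $|G(-R/2)|\le\eps^\omega B^{1-\omega}$.
\end{fact}

We also need an averaged form of Harnack's inequality, whose constant stays bounded near the boundary.

\begin{lemma}\label{lem:strip}
Let $u\ge0$ be bounded and continuous on $|\Re\zeta|\le1/2$, and harmonic in the interior. For real $\lambda,\xi$ with $|\lambda|<1/2$ and $|\xi|\le1/4$,
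\[
\int_{-1/4}^{1/4}u(\lambda+iy)\,dy\le K\,u(\xi).
\]
\end{lemma}

\begin{proof}
The Poisson formula for the strip is
\[
u(x+iy)=\sum_\pm\int_{\mathbb R}p_\pm(x,y-s)\,u(\pm\tfrac12+is)\,ds,\qquad p_\pm(x,s)=\frac{\cos\pi x}{2(\cosh\pi s\mp\sin\pi x)}.
\]
The integral $\int_{-1/4}^{1/4}p_\pm(\lambda,y-s)\,dy$ is at most $1$ for all $s$, and is $O(e^{-\pi|s|})$ for $|s|\ge1$, uniformly in $\lambda$. On the other hand, $p_\pm(\xi,-s)=\Omega(e^{-\pi|s|})$ for all $s$. Integrate this comparison against the nonnegative boundary values.
\end{proof}

\subsection{Row and Column Interpolation}

Let $\St=\{\zeta:0\le\Re\zeta\le1\}$. Let $V=\C^{n_1}\otimes\cdots\otimes\C^{n_L}$, with the \emph{bilinear} pairing $(a,b)=\sum_ma(m)b(m)$.

\begin{definition}
A finite family $(a_m)$ of operators between two Hilbert spaces is a \emph{column} if $\sum_ma_m^\dagger a_m\le I$, and a \emph{row} if $\sum_ma_ma_m^\dagger\le I$. A family $(a_m(\zeta))$ of entire operator-valued functions is \emph{admissible} if it is bounded on $\St$, is a column when $\Re\zeta=0$, and is a row when $\Re\zeta=1$.
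\end{definition}

\begin{definition}
For $w\in\St^L$, let $\A_w\subseteq V$ be the set of tensors of the form
\[
a(m_1,\dots,m_L)=a_{1,m_1}(w_1)\,a_{2,m_2}(w_2)\cdots a_{L,m_L}(w_L).
\]
Here $(a_{t,m}(\zeta))_m$ is an admissible family of operators $H_t\to H_{t-1}$, for some Hilbert spaces with $H_0=H_L=\C$. We write $1-w=(1-w_1,\dots,1-w_L)$.
\end{definition}

\begin{lemma}\label{lem:holder}
If $(a_m(\zeta))$ and $(b_m(\zeta))$ are admissible, then for all $\zeta\in\St$,
\[
\|a_m(\zeta)\|\le1\qquad\text{and}\qquad\Big\|\sum_ma_m(\zeta)\otimes b_m(1-\zeta)\Big\|\le1.
\]
Consequently, $|(a,b)|\le1$ for all $a\in\A_w$ and $b\in\A_{1-w}$.
\end{lemma}

\begin{proof}
By the three-lines theorem, it suffices to check the boundary of $\St$, where the first bound is clear. For $\Re\zeta=0$, the sum is the product of the block row $(I\otimes b_m(1-\zeta))_m$ and the block column $(a_m(\zeta)\otimes I)_m$. Both are contractions. The case $\Re\zeta=1$ is symmetric. Finally, $(a,b)$ is the product over $t$ of the contractions $\sum_ma_{t,m}(w_t)\otimes b_{t,m}(1-w_t)$.
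\end{proof}

The next lemma is a weighted form of the usual expansion of a quantum protocol over its messages (see \cite{Raz03}).

\begin{lemma}\label{lem:protocol}
Consider an $r$-message protocol of cost $C$, and a function $g$ of its output with $|g|\le1$. Let $M(x,y)$ be the expectation of $g$ on input $(x,y)$. Let $0<\theta\le1/4$ and $L=2r+2$. Then there are a space $V$, a point $w\in[\theta,1-\theta]^L$, and tensors $a_x\in\A_w$, $b_y\in\A_{1-w}$ such that
\[
M(x,y)=4^{\theta C}(a_x,b_y)\qquad\text{for all }x,y.
\]
\end{lemma}

\begin{proof}
Purify the local operations. Message $t$ acts on the joint state as $W_t=\sum_{m=1}^{d_t}a_m\otimes b_m$, where $a_m$ depends only on $x$ and $b_m$ only on $y$. The sender's operators are the components of an isometry, so they form a column. The receiver's operators append $\ket m$, so they form a row. Write the shared state as $\ket\Phi=\sum_j\sqrt{\lambda_j}\ket j\ket j$ with $\lambda_j>0$. For some contraction $O_y$ on Bob's side,
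\[
M(x,y)=\bra\Phi W_1^\dagger\cdots W_r^\dagger\,(I\otimes O_y)\,W_r\cdots W_1\ket\Phi.
\]
Absorb $O_y$ into Bob's operators in $W_r$. This leaves $L$ factors, and each of the $2r$ inner factors pairs a column with a row.

If $(c_m)$ is a column with $d$ members, then $d^{-\zeta/2}c_m$ is admissible, and it equals $d^{-\theta/2}c_m$ at $\zeta=\theta$. If $(c_m)$ is a row, then $d^{-(1-\zeta)/2}c_m$ is admissible, and it equals $d^{-\theta/2}c_m$ at $\zeta=1-\theta$. So for each inner factor we set the coordinate of $w$ to $\theta$ if Alice has the column, and to $1-\theta$ otherwise. The scalars removed multiply to $\prod_td_t^{2\theta}=4^{\theta C}$.

For the two outer factors we set the coordinate of $w$ to $1/2$. Both players use the admissible families $\lambda_j^{\zeta/2}\bra j$ and $\lambda_j^{(1-\zeta)/2}\ket j$. These reproduce $\bra\Phi$ and $\ket\Phi$ exactly.
\end{proof}

\section{Properties of the Interpolation Norm}

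\subsection{A Mazur Map for Tensors}

Let $\varphi\in V$ be a unit vector. Let $\rho_t$ be its reduced density operator on the first $t$ factors, and let $H_t$ be the support of $\rho_t$. Powers of $\rho_t$ are taken on $H_t$ and are zero on its complement. We have $H_0=\C$, and we identify $H_L=\C\varphi$ with $\C$ by $\varphi\mapsto1$. Thus $\rho_0=\rho_L=1$.

Let $E_{t,m}$ be the restriction of $I\otimes\bra m$ to $H_t$. Then
\[
\sum_mE_{t,m}^\dagger E_{t,m}=I,\qquad\sum_mE_{t,m}\,\rho_t\,E_{t,m}^\dagger=\rho_{t-1}.
\]
The second identity shows that $E_{t,m}$ maps $H_t$ into $H_{t-1}$. The two together show that the family
\[
A_{t,m}(\zeta)=\rho_{t-1}^{-\zeta/2}\,E_{t,m}\,\rho_t^{\zeta/2}
\]
is admissible.

\begin{definition}
For $w\in\St^L$, define $\varphi^w\in\A_w$ by $\varphi^w(m)=A_{1,m_1}(w_1)\cdots A_{L,m_L}(w_L)$.
\end{definition}

Letting $\rho_t$ act on the first $t$ factors of $V$, we can also write
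\begin{equation}\label{eq:mazur}
\varphi^w=\rho_1^{(w_1-w_2)/2}\,\rho_2^{(w_2-w_3)/2}\cdots\rho_{L-1}^{(w_{L-1}-w_L)/2}\,\varphi.
\end{equation}
In particular, $\varphi^w=\varphi$ when all $w_t$ are equal, and $(e^{is}\varphi)^w=e^{is}\varphi^w$ for real $s$.

For the rest of this section, fix $0<\theta\le1/4$ and $w\in[\theta,1-\theta]^L$. For unit vectors $\varphi,\chi$, put
\[
h(\varphi,\chi)=1-\Re(\varphi,\chi)=\tfrac12\|\varphi-\bar\chi\|^2.
\]

\begin{lemma}\label{lem:harnack}
For unit vectors $\varphi,\chi$ and $h=h(\varphi,\chi)$,
\[
1-\Re(\varphi^w,\chi^{1-w})\ge\theta h,\qquad|(\varphi^w,\chi^{1-w})-(\varphi,\chi)|\le h/\theta.
\]
In particular, $(\varphi^w,\bar\varphi^{\,1-w})=1$.
\end{lemma}

\begin{proof}
Let $s=1-2\theta$ and $w_t(\zeta)=\frac12+\frac\zeta s(w_t-\frac12)$. Then $w(\zeta)\in\St^L$ for $|\zeta|<1$. By Lemma~\ref{lem:holder}, the holomorphic function $g(\zeta)=1-(\varphi^{w(\zeta)},\chi^{1-w(\zeta)})$ has nonnegative real part. Also $g(0)=1-(\varphi,\chi)$ and $w(s)=w$. Apply Fact~\ref{fact:harnack}.
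\end{proof}

\subsection{The Norm}

\begin{definition}
For $a\in V$, let $\|a\|_w=\sup_{\|\chi\|=1}|(a,\chi^{1-w})|$.
\end{definition}

This satisfies the triangle inequality. Lemmas~\ref{lem:holder} and~\ref{lem:harnack} give $\|a\|_w\le1$ for $a\in\A_w$, and $\|\varphi^w\|_w=1$.

\begin{lemma}\label{lem:onto}
Every $a\in V$ equals $\|a\|_w\,\varphi^w$ for some unit vector $\varphi$. Consequently, $\|\cdot\|_w$ is a norm, and $|(a,b)|\le\|a\|_w$ for all $b\in\A_{1-w}$.
\end{lemma}

\begin{proof}
We first show that $\varphi\mapsto\varphi^w$ is continuous. Let $\varphi_j\to\varphi$. The functions $u\mapsto\varphi_j^u$ are holomorphic in the interior of $\St^L$, and their entries are bounded by $1$. On the open subset $\Re u_1>\dots>\Re u_L$, all exponents in \eqref{eq:mazur} have positive real part. Such powers are continuous on positive semidefinite operators, so $\varphi_j^u\to\varphi^u$ on this subset. Montel's theorem and the identity theorem extend the convergence to the whole interior, which contains $w$.

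The map $\varphi\mapsto\varphi^w/\|\varphi^w\|$ is therefore an odd continuous map from the Euclidean sphere to itself. Such a map is onto. Indeed, if it missed $v$, it would also miss $-v$. Projecting onto the real hyperplane orthogonal to $v$ would then give an odd map with no zero, contradicting the Borsuk--Ulam theorem.

So $a=\alpha\varphi^w$ for some $\alpha\ge0$ and some $\varphi$, and $\|a\|_w=\alpha$. The last claim follows from Lemma~\ref{lem:holder}.
\end{proof}

\subsection{Dependence on the Number of Rounds}

We now replace $1/\theta$ by $O(L)$ in the second bound of Lemma~\ref{lem:harnack}. The proof is a hybrid argument over the $L$ factors. The next lemma charges the error at one factor to the decrease in squared norm at that factor. These decreases telescope.

\begin{lemma}\label{lem:step}
Let $D,D'$ be positive definite, and suppose that $T(\zeta)=D'^{-\zeta}\,T\,D^\zeta$ is a contraction for $|\Re\zeta|\le1/2$. Given a vector $v$, put $v'=Tv$ and
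\[
\eta(\xi)=\|D^{-\xi}v\|^2-\|D'^{-\xi}v'\|^2,\qquad
\bar\eta=\eta(0)+\int_{-1/4}^{1/4}\eta(\xi)\,d\xi,\qquad
\kappa=\|(D^{1/2}-D^{-1/2})v\|.
\]
For every real $\lambda$ with $|\lambda|<1/2$, the vector $e=T(\lambda)v-v'$ satisfies
\[
\|e\|^2=O(\bar\eta),\qquad|\ip{v'}{e}|=O(\bar\eta+\kappa^2),
\]
with absolute constants.
\end{lemma}

\begin{proof}
Let $v(\zeta)=D^{-\zeta}v$ and $v'(\zeta)=D'^{-\zeta}v'$. Then $v'(\zeta)=T(\zeta)v(\zeta)$, so $\eta(\xi)\ge0$ for $|\xi|\le1/2$. For $|\Re z|\le1/2$ and $\zeta\in\C$, define
\[
q(z,\zeta)=\|v(\zeta)\|^2+\|v'(\zeta)\|^2-2\Re\ip{v'(\zeta)}{T(z)v(\zeta)}.
\]
Since $T(z)$ is a contraction, this is a positive semidefinite Hermitian form evaluated at $(v(\zeta),v'(\zeta))$. Hence $q$ is nonnegative, and subharmonic in $\zeta$. For fixed $\zeta$, it is bounded and harmonic in $z$. For real $s$ and $\xi$, substitution gives
\[
q(z+is,\zeta+is)=q(z,\zeta),\qquad q(\xi,\xi)=\eta(\xi).
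\]
Apply the sub-mean inequality on the disk $|\zeta|\le1/4$, enlarge the disk to a square, and use Lemma~\ref{lem:strip} on $q(\cdot,\xi)$:
\begin{align*}
q(\lambda,0)&\le\frac{16}\pi\int_{-1/4}^{1/4}\int_{-1/4}^{1/4}q(\lambda,\xi+is)\,ds\,d\xi
=\frac{16}\pi\int_{-1/4}^{1/4}\int_{-1/4}^{1/4}q(\lambda-is,\xi)\,ds\,d\xi\\
&\le\frac{16K}\pi\int_{-1/4}^{1/4}q(\xi,\xi)\,d\xi=O(\bar\eta).
\end{align*}
Let $e'=T(\lambda)^\dagger v'-v$. Expanding the squares shows that $\|e\|^2$ and $\|e'\|^2$ are both at most $q(\lambda,0)$. This proves the first bound.

For the second bound, $\Re\ip{v'}e=\frac12(\eta(0)-q(\lambda,0))$ has absolute value $O(\bar\eta)$. The number $\ip{e'}{v(\lambda)}=\ip{v'}{D'^{-\lambda}v'}-\ip v{D^{-\lambda}v}$ is real, so
\[
\Im\ip{v'}e=\Im\ip{e'}v=\Im\ip{e'}{v-v(\lambda)}.
\]
For every $d>0$ we have $|1-d^{-\lambda}|\le|d^{1/2}-d^{-1/2}|$, and hence $\|v-v(\lambda)\|\le\kappa$. Therefore $|\Im\ip{v'}e|\le\kappa\|e'\|=O(\bar\eta+\kappa^2)$.
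\end{proof}

\begin{theorem}\label{thm:rounds}
For unit vectors $\varphi,\chi$ and $h=h(\varphi,\chi)$,
\[
|(\varphi^w,\chi^{1-w})-(\varphi,\chi)|=O\big(\min\{L,1/\theta\}\cdot h\big).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:harnack}, it suffices to prove the bound $O(Lh)$. Let $\rho_t,A_{t,m}$ be the operators associated with $\varphi$, and let $\sigma_t,B_{t,m}$ be those associated with $\chi$. Put $D_t=\rho_t^{1/2}\otimes\sigma_t^{-1/2}$, acting on the product of the two supports, and
\[
T_t(\zeta)=\sum_mA_{t,m}(\tfrac12+\zeta)\otimes B_{t,m}(\tfrac12-\zeta)=D_{t-1}^{-\zeta}\,T_t(0)\,D_t^\zeta.
\]
By Lemma~\ref{lem:holder}, this is a contraction for $|\Re\zeta|\le1/2$. Note that $D_0=D_L=1$.

Define $v_L=1$ and $v_{t-1}=T_t(0)v_t$. Then $v_0=(\varphi,\chi)$, so $\|v_t\|^2\ge|v_0|^2\ge1-2h$. For $|\xi|\le1/2$, the vector $D_t^{-\xi}v_t=T_{t+1}(\xi)\cdots T_L(\xi)v_L$ has norm at most $1$. Apply Lemma~\ref{lem:step} to $T_t$ and $v_t$, and denote its parameters by $\eta_t$ and $\kappa_t$. They satisfy
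\[
\sum_{t=1}^L\eta_t(\xi)=1-|v_0|^2\le2h,\qquad
\kappa_t^2=\|D_t^{1/2}v_t\|^2+\|D_t^{-1/2}v_t\|^2-2\|v_t\|^2\le4h.
\]
With $S_t=T_t(w_t-\frac12)$ and $e_t=S_tv_t-v_{t-1}$, we obtain
\begin{equation}\label{eq:errors}
\sum_t\|e_t\|^2=O(h),\qquad\sum_t|\ip{v_{t-1}}{e_t}|=O(Lh).
\end{equation}

Now let $g_0=1$, $g_t=S_t^\dagger g_{t-1}$ and $f_t=\ip{g_t}{v_t}$. Then
\[
f_0=(\varphi,\chi),\qquad f_L=(\varphi^w,\chi^{1-w}),\qquad f_t-f_{t-1}=\ip{g_{t-1}}{e_t}.
\]
Put $\delta=\max_t|f_t-f_0|$. Both $g_t$ and $v_t$ have norm at most $1$, so $\|g_t-v_t\|^2\le2-2\Re f_t\le2(h+\delta)$. By \eqref{eq:errors} and Cauchy--Schwarz,
\[
\delta\le\sum_t|\ip{v_{t-1}}{e_t}|+\sum_t\|g_{t-1}-v_{t-1}\|\,\|e_t\|
\le O(Lh)+O\Big(\sqrt{(h+\delta)Lh}\Big).
\]
This implies $\delta=O(Lh)$.
\end{proof}

\section{From one coordinate to disjointness}

\subsection{A two-point inequality}

For every $z$, both marginals of the weights $\mu_z$ in \eqref{eq:mu} equal $\pi=(2/3,1/3)$. For a pair $a=(a_0,a_1)$ of tensors in $V$, define
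\[
(\mathcal N_za)_y=\frac1{\pi(y)}\sum_x\mu_z(x,y)\,a_x.
\]

\begin{lemma}\label{lem:twopoint}
Let $0<\theta\le1/4$, $w\in[\theta,1-\theta]^L$ and $\Lambda=\min\{L,1/\theta\}$. If $|z|\le\theta/(K\Lambda)$, then
\[
\E_{y\sim\pi}\|(\mathcal N_za)_y\|_w^2\le\E_{x\sim\pi}\|a_x\|_w^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:onto}, write $a_x=\alpha_x\varphi_x^w$ with $\alpha_x=\|a_x\|_w$. By scaling, assume $\E_\pi\alpha_x^2=1$. Take any unit vectors $\chi_0,\chi_1$ and any $\beta_0,\beta_1\ge0$ with $\E_\pi\beta_y^2=1$, and put
\[
G_{xy}=\alpha_x\beta_y\,(\varphi_x^w,\chi_y^{1-w}).
\]
Phases can be absorbed into $\chi_y$. So by the definition of the norm, it suffices to show that $\Re\sum_{x,y}\mu_z(x,y)G_{xy}\le1$.

Let $u_x=\alpha_x\varphi_x$ and $v_y=\beta_y\chi_y$, and put
\[
\delta_{xy}=\tfrac12\|u_x-\bar v_y\|^2=\tfrac12(\alpha_x-\beta_y)^2+\alpha_x\beta_y\,h(\varphi_x,\chi_y),\qquad\delta=\delta_{00}+\delta_{01}+\delta_{10}.
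\]
Since $\E_{\mu_0}\frac12(\alpha_x^2+\beta_y^2)=1$, Lemma~\ref{lem:harnack} gives
\begin{equation}\label{eq:deficit}
1-\Re\E_{\mu_0}G_{xy}=\E_{\mu_0}\Big[\tfrac12(\alpha_x-\beta_y)^2+\alpha_x\beta_y\big(1-\Re(\varphi_x^w,\chi_y^{1-w})\big)\Big]\ge\frac{\theta\delta}3.
\end{equation}
By the Euclidean triangle inequality, $\delta_{11}\le3\delta$, and both $\|u_1-u_0\|^2$ and $\|v_1-v_0\|^2$ are at most $4\delta$. By Theorem~\ref{thm:rounds}, $|G_{xy}-(u_x,v_y)|=O(\Lambda\delta_{xy})$ for all four pairs. Hence
\begin{equation}\label{eq:mixed}
|G_{00}-G_{01}-G_{10}+G_{11}|\le|(u_1-u_0,v_1-v_0)|+O(\Lambda\delta)=O(\Lambda\delta).
\end{equation}
Combining \eqref{eq:deficit} and \eqref{eq:mixed} gives $\Re\sum\mu_z(x,y)G_{xy}\le1-\theta\delta/3+O(|z|\Lambda\delta)\le1$.
\end{proof}

\begin{theorem}\label{thm:analytic}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $M$ be as in Lemma~\ref{lem:protocol}, for an $r$-message protocol of cost $C$ on $N$-bit inputs. Let $0<\theta\le1/4$ and
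\[
R_\theta=c_0\max\{\theta/r,\ \theta^2\}.
\]
Then for all complex $z_1,\dots,z_N$ with $|z_i|\le R_\theta$,
\[
\Big|\sum_{x,y}M(x,y)\prod_{i=1}^N\mu_{z_i}(x_i,y_i)\Big|\le4^{\theta C}.
\]
\end{theorem}

\begin{proof}
Take $a_x,b_y$ from Lemma~\ref{lem:protocol}. Since $L\le4r$, Lemma~\ref{lem:twopoint} applies to each $z_i$ if $c_0$ is small enough. Let $a'=(\mathcal N_{z_1}\otimes\cdots\otimes\mathcal N_{z_N})a$. Apply the lemma to one coordinate at a time, with the other coordinates fixed and then averaged. This gives
\[
\E_{y\sim\pi^N}\|a'_y\|_w^2\le\E_{x\sim\pi^N}\|a_x\|_w^2\le1.
\]
The sum in the statement equals $4^{\theta C}\,\E_{y\sim\pi^N}(a'_y,b_y)$, and $|(a'_y,b_y)|\le\|a'_y\|_w$ by Lemma~\ref{lem:onto}.
\end{proof}

Theorem~D follows by taking $\theta=\min\{r|z|/c_0,\sqrt{|z|/c_0}\}$.

\subsection{Small success probability}

Let $n\ge3$ and $s=\lfloor n/3\rfloor$. For $0\le j\le s$, let $\nu_j$ be the uniform distribution on pairs of $s$-element subsets of $[3s]$ with exactly $j$ common elements. Our hard distribution is $\nu=\frac12(\nu_0+\nu_1)$. Under $\nu^k$, let $j_\ell\in\{0,1\}$ be the number of intersections in instance $\ell$.

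\begin{lemma}\label{lem:corr}
Consider an $r$-message protocol of cost $C$ on $k$ instances, and let $0<\theta\le1/4$. For every $S\subseteq[k]$ and every function $g$ of the output with $|g|\le1$,
\[
\Big|\E_{\nu^k}\Big[g\cdot(-1)^{\sum_{\ell\in S}j_\ell}\Big]\Big|\le4^{\theta C}(2sR_\theta)^{-|S|}.
\]
Consequently, under $\nu^k$ the protocol answers all instances correctly with probability at most
\[
4^{\theta C}\Big(\frac12+\frac1{4sR_\theta}\Big)^k.
\]
\end{lemma}

\begin{proof}
Define a new protocol whose input is a pair of subsets of $[s]$ for each $\ell\in S$. Alice pads her set to size $s$ using $\{s+1,\dots,2s\}$, and Bob pads his using $\{2s+1,\dots,3s\}$. They apply a shared random permutation of $[3s]$, independently for each $\ell$. A pair with $j$ intersections thus becomes a sample from $\nu_j$. They draw the instances outside $S$ from $\nu$ with shared randomness, and run the given protocol.

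The expectation of $g$ is now a function $p(j)$ of the intersection sizes $j\in\{0,\dots,s\}^S$ alone. Use the parameter $z_\ell$ on all $s$ coordinates of instance $\ell$. The weights $\mu_z$ sum to $1$ and give weight $z$ to $(1,1)$. So the sum in Theorem~\ref{thm:analytic} is
\[
Q(z)=\sum_jp(j)\prod_{\ell\in S}\binom s{j_\ell}z_\ell^{j_\ell}(1-z_\ell)^{s-j_\ell}.
\]
The linear coefficient of $\binom sjz^j(1-z)^{s-j}$ is $-s$ for $j=0$, is $s$ for $j=1$, and is $0$ otherwise. Therefore the coefficient of $\prod_{\ell\in S}z_\ell$ in $Q$ is $(-2s)^{|S|}$ times the expectation in the statement. By Cauchy's estimate, this coefficient has modulus at most $4^{\theta C}R_\theta^{-|S|}$.

For the second claim, let $o_\ell$ be the protocol's guess for $j_\ell$. The indicator of success is $2^{-k}\sum_S\prod_{\ell\in S}(-1)^{o_\ell+j_\ell}$. Apply the first claim to each term.
\end{proof}

\subsection{Small error}

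The next bound also follows from \cite{BCWZ99,She11}. We include a short derivation from Theorem~\ref{thm:analytic}.

\begin{lemma}\label{lem:smallerror}
A protocol for $\DISJ_N$ with error $\eps$ and cost $C$ satisfies
\[
C+\sqrt N=\Omega\big(\min\{N,\sqrt{N\log(1/\eps)}\}\big).
\]
\end{lemma}

\begin{proof}
Let $\theta=12(C+\sqrt N)/(c_0N)$. If $\theta>1/4$, we are done. Otherwise put $R=c_0\theta^2\le\min\{R_\theta,1/3\}$. Then $NR=12\theta(C+\sqrt N)$, so $NR\ge8$ and $4^{\theta C}\le e^{NR/8}$.

Let $M(x,y)$ be the probability of the answer ``disjoint'', let $Q(z)=\sum_{x,y}\mu_z^{\otimes N}(x,y)M(x,y)$, and let $G(z)=(1-z)^N-Q(z)$. Correctness gives $|G|\le\eps$ on $[0,R]$. Theorem~\ref{thm:analytic} gives $|G|\le2e^{NR}$ on the disk $|z|\le R$, and also
\[
|G(-R/2)|\ge e^{NR/4}-e^{NR/8}\ge1.
\]
By Fact~\ref{fact:two}, $\eps>0$ and $\log(1/\eps)=O(NR)=O((C+\sqrt N)^2/N)$.
\end{proof}

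\section{Low error protocol for disjointness}

A \emph{distributed circuit} consists of local unitaries, which may depend on the local input, and fixed two-qubit \emph{crossing gates} between the players. A crossing gate takes two messages of one qubit each. Copies of a circuit that run in parallel can share their messages.

\subsection{Searching one block}

The following is an exact version of the protocol of Aaronson and Ambainis \cite{AA05}. The recursion is theirs. We include it because we need exactness and a unitary implementation.

\begin{lemma}\label{lem:unique}
For inputs of length $b$, there is a distributed circuit $U$ with $O(\sqrt b)$ crossing gates in which Alice holds a flag qubit and an index register. If there is no intersection, the flag in $U\ket0$ is $0$. If there is exactly one, the flag is $1$ and the index register holds the intersection.
\end{lemma}

\begin{proof}
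Pad the length to $16^\ell$. We build circuits $U_j$ for length $16^j$. With no intersection, the flagged part of $U_j\ket0$ is zero. With exactly one, it names the intersection and has a norm $\alpha_j$ that does not depend on the input.

The circuit $U_0$ adds $x\wedge y$ to the flag, so $\alpha_0=1$. Given $U_j$, let $W$ prepare $\frac14\sum_{i=1}^{16}\ket i_A\ket i_B$ and run $U_j$ on the $i$th sixteenth of the input. Only local gates need to be controlled on $i$. Let $U_{j+1}=WZ_0W^{-1}ZW$, where $Z$ negates flagged states and $Z_0$ negates the all-zero state. The operation $Z_0$ needs one crossing gate, since each player can locally test for zero. This is one step of amplitude amplification, so
\[
\alpha_{j+1}=\sin\big(3\arcsin(\alpha_j/4)\big)=\tfrac34\alpha_j\big(1-\alpha_j^2/12\big).
\]
Thus $\alpha_j\le(3/4)^j$. The product of the factors $1-\alpha_j^2/12$ is then bounded away from zero, and $\alpha_j=\Theta((3/4)^j)$. The number of crossing gates satisfies $c_{j+1}=3c_j+O(1)$, so it is $O(3^j)$. Applying Fact~\ref{fact:aa} to $U_\ell\ket0$ gives $U$, with $O(3^\ell/\alpha_\ell)=O(4^\ell)$ crossing gates.
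\end{proof}

We use $U$ in two ways. To \emph{search} a block, the players run $U$, Alice announces the measured index, and they exchange their input bits at that index. This takes $O(\sqrt b)$ qubits and reports only true intersections. To \emph{query} a block with phase $e^{i\phi}$, they run $U$, apply that phase to the flag, and run $U^{-1}$. This fixes $\ket0$ if there is no intersection, and maps it to $e^{i\phi}\ket0$ if there is exactly one.

\subsection{Searching many blocks}

Distributed search by reflections about a shared maximally entangled state appears in \cite{CCHMPW}. Here many such reflections are needed at once. We perform them exactly by exchanging a syndrome, as in entanglement purification \cite{BDSW96}.

\begin{lemma}\label{lem:many}
Let $1\le J\le P$ and $1\le g\le20P$ be integers, and let $D=2^g$. Suppose the input is divided into $PD$ blocks of size $b$. There is a protocol with $O(\sqrt{bD})$ messages and cost
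\[
O\Big(P\sqrt{bD}+J\sqrt D\,\log\frac{2PD}J\Big)
\]
that reports only true intersections. If at most $J$ blocks contain an intersection, then with probability at least $1-e^{-P}/4$ it reports every intersection that is alone in its block.
\end{lemma}

\begin{proof}
We first describe an ideal process. Each block has its own work registers, and a pair of label registers in the shared state $\ket{\omega_0}$, where
\[
\ket{\omega_e}=D^{-1/2}\sum_{t\in\mathbb F_2^g}(-1)^{e\cdot t}\ket t_A\ket t_B\qquad(e\in\mathbb F_2^g).
\]
A block is \emph{active} if its label is $0$. In all blocks simultaneously, run the sequence of Fact~\ref{fact:aa} for $\alpha=D^{-1/2}$. Its $O(\sqrt D)$ steps alternate between querying the block if it is active, and applying a phase to $\ket{\omega_0}$.

The ideal state is always a product over blocks. A block with no intersection stays in $\ket{\omega_0}\ket0$, up to a phase. A block with exactly one intersection ends up active with certainty. In every block, the labels stay in the span of the states $\ket t\ket t$, which is also the span of the states $\ket{\omega_e}$.

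\emph{Phase steps.} In the basis $\bigotimes_i\ket{\omega_{e_i}}$, the ideal state is supported on the set $\mathcal E$ of vectors $e=(e_i)$ with at most $J$ nonzero blocks. We have $\log|\mathcal E|=O(J\log(2PD/J))$. Fix an $\mathbb F_2$-linear map $H$ with $O(\log|\mathcal E|)$ output bits that is injective on $\mathcal E$. A random linear map has this property with positive probability, by a union bound over pairs.

Both players apply Hadamard gates to all label qubits. This turns the basis state $e$ into the uniform superposition of $\ket u_A\ket{u+e}_B$ over $u$. Alice coherently computes $Hu$ in a fresh register and sends it. Bob adds $H(u+e)$ and obtains $He$. He applies the required phase, which depends only on the number of nonzero blocks of $e$. If the syndrome is not in $H(\mathcal E)$, he applies no phase. The players then undo their computations and the Hadamard gates. This takes two messages and $O(\log|\mathcal E|)$ qubits, and it is exact on the ideal state.

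\emph{Query steps.} The players keep $KP$ slots, initialized to zero. Controlled on their labels, they swap the work registers of the first $KP$ active blocks into the slots. They query all slots in parallel and swap back. The local gates of a slot use the input of the block placed in it, or the all-zero input if the slot is unused. This takes $O(\sqrt b)$ messages and $O(P\sqrt b)$ qubits. It agrees with the ideal step on the subspace where at most $KP$ blocks are active.

Both implemented steps are unitary and keep the two players' labels equal, on every input. At the end, the players measure the labels and search the first $KP$ active blocks in parallel.

\emph{Error.} In any ideal state, the number of active blocks is at most $J$ plus a binomial variable of mean at most $P$. For $K\ge7$, the Chernoff bound shows that it exceeds $KP$ with probability at most $p=2^{-(K-1)P}$. So each implemented step, applied to the ideal state, errs by at most $2\sqrt p$ in norm. Summing over the steps, the failure probability is $O(\sqrt{Dp})$. Since $D\le2^{20P}$, this is at most $e^{-P}/4$ for large $K$.
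\end{proof}

\subsection{The protocol}

\begin{theorem}\label{thm:upper}
For all $n,k,r\ge1$ and $0<\eps<1$, there is an $r$-message protocol for $\DISJ_n^k$ with error at most $\eps$ and cost
\[
O\Big(\frac{kn}r+k\sqrt n+\sqrt{kn\log(1/\eps)}\Big).
\]
It never errs on a disjoint instance.
\end{theorem}

\begin{proof}
Let $N=kn$ and $P_0=k+\lceil\ln(1/\eps)\rceil$. The desired cost is $O(N/r+\sqrt{NP_0})$. If $\min\{r/K,\sqrt{N/P_0}\}<2^{20}$, Alice can afford to send her whole input. Otherwise, let $T$ be the largest power of two not exceeding this minimum. Put $P=\lceil N/T^2\rceil\ge P_0$, and pad the input with zeros so that $N=PT^2$. It suffices to achieve error $e^{-P}$ with $O(T)$ messages and $O(PT)$ qubits.

The players look for intersections in three stages. They declare an instance intersecting exactly when they find an intersection in it.

\emph{Stage 1: leave at most $P$ intersections.} There are phases $i=2\log T,\dots,1$. In phase $i$, the players run $K'iP$ independent trials in parallel, for a large constant $K'$. A trial samples $b_i=T^2/2^i$ of the $N$ coordinates with replacement, and searches this block. After the phase, the players erase every instance in which they found an intersection, by setting its inputs to zero.

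We claim that at most $2^iP$ intersections remain before phase $i$. This holds initially. Assume it holds for $i$, and let $F$ be a set of more than $2^{i-1}P$ remaining intersections. A trial finds an element of $F$ if exactly one of its samples is an intersection and that sample lies in $F$. This has probability at least
\[
b_i\frac{|F|}N\Big(1-\frac1{b_i}\Big)^{b_i-1}\ge\frac1{2e}.
\]
The set of intersections that survives the phase is determined by a subset of the $k\le P$ instances, and no trial found an element of it. So more than $2^{i-1}P$ survive with probability at most $2^ke^{-K'iP/(2e)}\le8^{-i}e^{-P}$. The stage therefore fails with probability at most $e^{-P}/7$. It uses $\sum_iO(\sqrt{b_i})=O(T)$ messages and $\sum_iO(iP\sqrt{b_i})=O(PT)$ qubits.

\emph{Stage 2: find most of the remaining intersections.} Let $D=\min\{T,2^{10P}\}$ and $b=T^2/D$. Partition the coordinates uniformly at random into $PD$ blocks of size $b$. Apply Lemma~\ref{lem:many} with $J=P$, and erase the intersections found. This uses $O(T)$ messages and $O(PT+P\sqrt D\log D)=O(PT)$ qubits.

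To count the intersections that are not alone, place them into the blocks one at a time. Each lands in an occupied block with conditional probability at most $Pb/(N-P)\le2/D\le D^{-1/2}$. If this happens $Z$ times, then at most $2Z$ intersections are not alone. By a union bound over subsets of the intersections,
\[
\Pr\Big[Z\ge\frac{10P}{\log D}\Big]\le2^P\cdot2^{-5P}\le e^{-P}/4.
\]
If $D=2^{10P}$, then $Z=0$ outside this event, and the protocol stops here.

\emph{Stage 3: find the rest.} Now $D=T$ and $\log T<10P$. If no earlier step failed, at most $J=\lfloor20P/\log T\rfloor$ intersections remain. Note that $10P/\log T\le J\le P$. Apply Lemma~\ref{lem:many} with this $J$, with blocks of size $1$, and with $g=2\log T$. Every intersection is alone in its block. This uses $O(T)$ messages and $O(PT+JT\log T)=O(PT)$ qubits.

The total failure probability is at most $(\frac17+\frac34)e^{-P}\le\eps$.
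\end{proof}

\section{Proof of the main results}

\begin{theorem}\label{thm:main}
Fix $\beta\in(1/2,1)$. For all $n,k,r\ge1$ and $0\le\eps\le1-\beta^k$,
\[
\QCC^r(\DISJ_n^k,\eps)=\Theta\Big(\min\Big\{kn,\ \frac{kn}r+k\sqrt n+\sqrt{kn\log(1/\eps)}\Big\}\Big),
\]
where $\log(1/0)=\infty$ and the constants depend only on $\beta$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper} and from the protocol in which Alice sends her input. For the lower bound, take a protocol of cost $C$ and put $B=n/r+\sqrt n$. We first show that $C=\Omega(kB)$.

Let $\theta=u/B$, for a constant $u\ge1$. Since $n/r\ge B/2$ or $\sqrt n\ge B/2$, we have $nR_\theta\ge c_0u/4$. Fix $\beta'\in(1/2,\beta)$. Choose $u$, depending only on $\beta$, so that $\frac12+1/(4\lfloor n/3\rfloor R_\theta)\le\beta'$ for all $n\ge3$. If $n\ge16u^2$, then $\theta\le1/4$, and Lemma~\ref{lem:corr} gives
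\[
\beta^k\le4^{uC/B}(\beta')^k.
\]
Hence $C=\Omega(kB)$. If $n<16u^2$, then $B=O(1)$. Fixing Bob's inputs to all ones lets Alice transmit $k$ bits with success probability $\beta^k$. Fact~\ref{fact:ns} then gives $C=\Omega(k)=\Omega(kB)$.

Finally, the AND of the $k$ answers computes $\DISJ_{kn}$ with error at most $\eps$. We already know that $C=\Omega(\sqrt{kn})$, so Lemma~\ref{lem:smallerror} gives $C=\Omega(\min\{kn,\sqrt{kn\log(1/\eps)}\})$.
\end{proof}

\begin{theorem}\label{thm:xor}
Let $n,k,r,C\ge1$. Put $c=\max\{1,C/k\}$ and $\tau=\min\{1,rc/n,c^2/n\}$. The best bias of an $r$-message protocol of cost at most $C$ for the XOR of $k$ instances of $\DISJ_n$ lies between $(\tau/K)^k$ and $(K\tau)^k$.
\end{theorem}

\begin{proof}
The upper bound on the bias is trivial if $n<3$ or $\tau=1$. Otherwise, apply Lemma~\ref{lem:corr} with $S=[k]$ and $\theta=1/(4c)$. Then $4^{\theta C}\le2^k$ and $1/R_\theta=O(\min\{rc,c^2\})$, so the bias is at most $(K\tau)^k$.

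For the other direction, first consider one instance and an integer $1\le s\le n$. The players restrict to $s$ random coordinates and apply Theorem~\ref{thm:upper} with error $1/3$. This costs at most $K_1(s/r+\sqrt s)$, for an absolute constant $K_1\ge1$. If the input has an intersection, they detect one with probability at least $\delta=s/(2n)$. When they detect none, Bob answers ``disjoint'' with probability $\frac12+\frac\delta4$. The error is at most $\frac12-\frac\delta4$ on every input, so the bias is at least $s/(4n)$.

Let $s=\lfloor\tau n/(4K_1^2)\rfloor$. If $s\ge1$, then $c=C/k$ and the protocol above costs at most $c$. Run it independently on all instances in parallel. The biases multiply, giving $(\Omega(\tau))^k$.

If $s=0$, then $\tau=O(1/n)$, and one bit suffices. For each instance, the players draw a shared uniform index $i$ and shared uniform bits $a,b$. They compute the bits $(x_i\oplus a)b$ and $ay_i$. The XOR $o$ of these bits equals $x_iy_i$ with probability $3/4$. So on an input with $j$ intersections, $\E(-1)^o=\frac12-\frac jn$. They use these bits with probability $2/3$. Otherwise Alice uses $0$ and Bob uses a random bit with $\E(-1)^o=-1+\frac1n$. Overall,
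\[
\E(-1)^o=\frac{1-2j}{3n},
\]
so $o$ indicates an intersection with bias at least $1/(3n)$. They do this independently for each instance, and Alice sends the XOR of her $k$ bits. The resulting bias is at least $(3n)^{-k}$.
\end{proof}

\begin{corollary}\label{cor:adv}
For $0<\gamma\le1/6$, we have $\QCC^r(\DISJ_n,\frac12-\gamma)=\Theta(1+\gamma n/r+\sqrt{\gamma n})$.
\end{corollary}

\begin{proof}
Without communication, Bob's output is independent of $x$. So the cost $C$ is at least $1$. Theorem~\ref{thm:xor} with $k=1$ then gives $2\gamma\le K\min\{rC,C^2\}/n$, which is the lower bound. For $\gamma\le1/8$, the upper bound is the one-instance protocol from the last proof with $s=\lceil8\gamma n\rceil$. For larger $\gamma$, use Theorem~\ref{thm:upper} with error $1/3$.
\end{proof}

\begin{corollary}\label{cor:sym}
Let $1\le\ell\le n/2$. Let $f:\{0,\dots,n\}\to\{0,1\}$ be constant on $\{\ell,\dots,n\}$, with $f(\ell-1)\ne f(\ell)$. For all $r\ge1$ and $2^{-n}\le\eps\le1/3$,
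\[
\QCC^r\big(f(|x\wedge y|),\eps\big)=\Theta\Big(\frac nr+\sqrt{n\ell}+\sqrt{n\log(1/\eps)}\Big).
\]
\end{corollary}

\begin{proof}
The lower bound $\Omega(\sqrt{n\ell})$ for such $f$ is Razborov's theorem \cite{Raz03}. Fixing $\ell-1$ common elements leaves $\DISJ_{n-\ell+1}$ or its negation, so Theorem~\ref{thm:main} gives the other two terms.

For the upper bound, choose parameters as in the proof of Theorem~\ref{thm:upper}, with $N=n$ and $P_0=\ell+\lceil\ln(1/\eps)\rceil$. Run Stages 2 and 3, erase the intersections found, and test the remaining input for disjointness with error $\eps$. If the test finds an intersection, output $f(\ell)$. Otherwise, apply $f$ to the number of intersections found.

If there are at most $P$ intersections, the two stages find all of them with probability at least $1-\eps$, and then the output is correct. If there are more than $P\ge\ell$, the output can be wrong only when some intersection remains and the test misses it. This has probability at most $\eps$.
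\end{proof}

\begin{thebibliography}{BGKMT15}

\bibitem[AA05]{AA05} S.~Aaronson and A.~Ambainis. Quantum search of spatial regions. \emph{Theory of Computing}, 1, 2005.

\bibitem[BCWZ99]{BCWZ99} H.~Buhrman, R.~Cleve, R.~de Wolf and C.~Zalka. Bounds for small-error and zero-error quantum algorithms. In \emph{FOCS}, 1999.

\bibitem[BDSW96]{BDSW96} C.~Bennett, D.~DiVincenzo, J.~Smolin and W.~Wootters. Mixed-state entanglement and quantum error correction. \emph{Physical Review A}, 54, 1996.

\bibitem[BGKMT15]{BGKMT15} M.~Braverman, A.~Garg, Y.~K.~Ko, J.~Mao and D.~Touchette. Near-optimal bounds on bounded-round quantum communication complexity of disjointness. In \emph{FOCS}, 2015. arXiv:1505.03110.

\bibitem[BHMT02]{BHMT02} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemporary Mathematics}, 305, 2002.

\bibitem[BJKS04]{BJKS04} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{Journal of Computer and System Sciences}, 68, 2004.

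\bibitem[BM13]{BM13} M.~Braverman and A.~Moitra. An information complexity approach to extended formulations. In \emph{STOC}, 2013.

\bibitem[BRW08]{BRW08} A.~Ben-Aroya, O.~Regev and R.~de Wolf. A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs. In \emph{FOCS}, 2008.

\bibitem[CCH$^+$20]{CCHMPW} S.~Chakraborty, A.~Chattopadhyay, P.~H{\o}yer, N.~Mande, M.~Paraashar and R.~de Wolf. The role of symmetry in quantum query-to-communication simulation. arXiv:2012.05233.

\bibitem[Dah95]{Dah95} M.~Daher. Hom\'eomorphismes uniformes entre les sph\`eres unit\'e des espaces d'interpolation. \emph{Canadian Mathematical Bulletin}, 38, 1995.

\bibitem[JRS03]{JRS03} R.~Jain, J.~Radhakrishnan and P.~Sen. A lower bound for the bounded round quantum communication complexity of set disjointness. In \emph{FOCS}, 2003.

\bibitem[Kou91]{Kou91} O.~Kouba. On the interpolation of injective or projective tensor products of Banach spaces. \emph{Journal of Functional Analysis}, 96, 1991.

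\bibitem[K\v{S}W07]{KSW07} H.~Klauck, R.~\v{S}palek and R.~de Wolf. Quantum and classical strong direct product theorems and optimal time-space tradeoffs. \emph{SIAM Journal on Computing}, 36, 2007.

\bibitem[NS06]{NS06} A.~Nayak and J.~Salzman. Limits on the ability of quantum states to convey classical messages. \emph{Journal of the ACM}, 53, 2006.

\bibitem[Pis82]{Pis82} G.~Pisier. Holomorphic semi-groups and the geometry of Banach spaces. \emph{Annals of Mathematics}, 115, 1982.

\bibitem[Pis98]{Pis98} G.~Pisier. Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps. \emph{Ast\'erisque}, 247, 1998.

\bibitem[Raz03]{Raz03} A.~Razborov. Quantum communication complexity of symmetric predicates. \emph{Izvestiya: Mathematics}, 67, 2003.

\bibitem[She11]{She11} A.~Sherstov. The pattern matrix method. \emph{SIAM Journal on Computing}, 40, 2011.

\bibitem[She12]{She12} A.~Sherstov. Strong direct product theorems for quantum communication and query complexity. \emph{SIAM Journal on Computing}, 41, 2012.

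\bibitem[Vid03]{Vid03} G.~Vidal. Efficient classical simulation of slightly entangled quantum computations. \emph{Physical Review Letters}, 91, 2003.

\bibitem[YZ26]{YZ26} P.~Yao and Y.~Zhou. Information potential: a variational approach to quantum information complexity. arXiv:2609.39328, 2026.

\end{thebibliography}

\end{document}
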